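\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Holonomy of walls, homology manifolds,\\ and Cayley crystallizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A crystallization is Cayley if the group generated by its color
involutions acts regularly on its vertices. We determine the closed
homology manifolds which admit one. They are the spheres, the real
projective spaces, the tori, the orientable surfaces, and a single
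hyperbolic $3$-manifold. For pseudomanifolds we classify the Cayley
crystallizations without multiple edges whose singularities have
codimension at least $8$. They represent joins of tori with a quotient of
a sphere by a binary code. The number $8$ is best possible.
\end{abstract}

\section{Introduction}

Properly edge-colored graphs have long served as combinatorial models of
manifolds \cite{FGG}. A regular graph with $n+1$ colors tells us how to
glue $n$-simplices, one for each vertex. It is a {\em crystallization} of
the resulting space if it remains connected when any one color is deleted.
By a theorem of Pezzana every closed connected PL manifold has a
crystallization.

The edges of color $i$ define an involution $\tau_i$ of the vertex set, and
these involutions generate the {\em color group}. This group is transitive,
so its order is at least the number of vertices. When equality holds the
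crystallization is called {\em Cayley}. The recent paper \cite{Inv} asks
the following (Question~6.5).

\begin{quote}
Which closed pseudomanifolds or closed homology manifolds admit Cayley
crystallizations?
\end{quote}

\subsection{The main results}

For homology manifolds we give a complete answer. Homology is taken with
coefficients in $\F$. This covers integral homology manifolds as well.

\begin{theo}\label{thm:A}
A closed connected homology $n$-manifold, $n\geq 1$, admits a Cayley
crystallization if and only if it is homeomorphic to $S^n$, $\RP^n$, $T^n$,
a closed orientable surface, or the hyperbolic $3$-manifold $M_{120}$ of
Example~\ref{ex:hyp}.
\end{theo}

For a pseudomanifold $X$ let $\Sing(X)$ be the set of points where the
local homology differs from that of $\mathbb{R}^n$. A binary code
$C\subset\F^b$ acts on $S^{b-1}$ by changing the signs of coordinates. It
has {\em full support} if no coordinate vanishes on all of $C$. We call a
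crystallization {\em simple} if it has no multiple edges. By
Lemma~\ref{lem:join} this is automatic unless $X$ is a suspension.

\begin{theo}\label{thm:B}
Let $X$ be a closed $n$-pseudomanifold, $n\geq 7$, with
$\dim\Sing(X)\leq n-8$. Then $X$ admits a simple Cayley crystallization if
and only if it is homeomorphic to a join
\begin{equation}\label{eq:join}
T^{m_1-1}\ast\cdots\ast T^{m_k-1}\ast (S^{b-1}/C),
\end{equation}
where $k\geq 0$, all $m_j\geq 8$, and either $b=0$ or $C\subset\F^b$ is a
code of full support and minimum weight at least $8$. The color group is
$S_{m_1}\times\cdots\times S_{m_k}\times \F^b/C$.
\end{theo}

We do not obtain a list of all pseudomanifolds with a Cayley
crystallization. Section~\ref{sec:limits} shows why the hypotheses of
Theorem~\ref{thm:B} are there. Without them there are infinitely many
examples in every dimension $n\geq 3$, and every finite group generated by
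involutions occurs.

The link between regular colored graphs and Coxeter groups is classical,
see Vince \cite{Vince} and Davis \cite{Davis}, as is the counting of wall
crossings \cite{Bou}. For PL manifolds Theorem~\ref{thm:A} can also be
extracted from the classification of simplex reflection groups
\cite{Lanner}. We claim no priority for that special case or for the
manifolds in the list. Our contribution is the passage to homology
manifolds and to singular spaces.

\subsection{An overview of the paper}

Section~\ref{sec:hol} contains the two tools. The parity with which a path
crosses a wall is a flat $\F$-valued parallel transport. When its holonomy
vanishes the links are Coxeter complexes
(Proposition~\ref{prop:walls}). The crystallization condition then forbids
cut nodes in the Coxeter diagram (Proposition~\ref{prop:cut}).
Theorem~\ref{thm:A} is proved in Section~\ref{sec:man}, and
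Theorem~\ref{thm:B} in Section~\ref{sec:pseudo}.

\section{Walls and their holonomy}\label{sec:hol}

\subsection{Generalities about Cayley crystallizations}

A colored graph with a regular color group is the Cayley graph of a finite
group $G$ with respect to generators $\tau_0,\ldots,\tau_n$ of order $2$,
which need not be distinct. For a set $I$ of colors put
$G_I=\langle\tau_i\mid i\in I\rangle$. The graph is a crystallization
exactly when
\begin{equation}\label{eq:contr}
G=\langle \tau_j\mid j\neq i\rangle\quad\mbox{for every } i .
\end{equation}
It is simple exactly when the $\tau_i$ are distinct.

The represented space is $X=(G\times\Delta^n)/\!\sim$, where
$(g,x)\sim(gh,x)$ for $h\in G_{I(x)}$ and $I(x)=\{i\mid x_i=0\}$. Let $X_I$
be the space built in the same way from $G_I$ and $(\tau_i)_{i\in I}$. A
point with $I(x)=I$ lies in an open face of codimension $|I|$. It has a
neighborhood $\mathbb{R}^{n-|I|}\times{\rm cone}(X_I)$.

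Let $m_{ij}$ be the order of $\tau_i\tau_j$. For distinct generators the
{\em diagram} has the colors as nodes, with an edge labeled $m_{ij}$
whenever $m_{ij}\geq 3$. We say that $I$ is {\em Coxeter} if $G_I$,
together with the set $\{\tau_i\mid i\in I\}$, is a Coxeter system. We use
the classification of finite Coxeter groups freely \cite{Bou}. In
particular their diagrams are forests and their Coxeter complexes are PL
spheres.

\begin{lem}\label{lem:join}
{\rm (a)} If the colors are partitioned into $A$ and $B$ and
$G=G_A\times G_B$, then $X\cong X_A\ast X_B$.

{\rm (b)} If $\tau_0=\tau_1$, then $X$ is PL homeomorphic to the suspension
of $X_{\{1,\ldots,n\}}$.
\end{lem}

\pf Part (a) follows by writing $\Delta^n$ as the join of two complementary
faces. For (b) put $u=x_0-x_1$, $y_1=2\min(x_0,x_1)$, and $y_i=x_i$ for
$i\geq 2$. This identifies $\Delta^n$ with
\[
\{(u,y)\mid y\geq 0,\ |u|+\textstyle\sum y_i=1\}=S^0\ast\Delta^{n-1}.
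\]
The group $G_{I(x)}$ is generated by those $\tau_i$, $i\geq1$, for which
$y_i=0$, and the claim follows. \eop

\begin{exam}\label{ex:basic}{\rm
(i) If $G=\mathbb{Z}_2$, then $X=S^n$.

(ii) Let $G=\F^b/C$ with the standard generators, where $C$ has minimum
weight at least $2$. Then $X=S^{b-1}/C$. Condition (\ref{eq:contr}) says
that $C$ has full support. The code $\{0,(1,\ldots,1)\}$ gives
$\RP^{b-1}$.

(iii) Let $G=S_m$, $m\geq 3$, be generated by
$(1\,2),(2\,3),\ldots,(m\,1)$. This is the quotient of the affine Coxeter
group $\widetilde A_{m-1}$ by its translation lattice, so $X=T^{m-1}$.
Condition (\ref{eq:contr}) holds. }
\end{exam}

\subsection{Parallel transport across walls}

\begin{defin}
Let $r\leq n$. Condition $(R_r)$ holds if $H^1(X_I;\F)=0$ whenever
$3\leq|I|\leq r$.
\end{defin}

\begin{prop}\label{prop:walls}
If $(R_r)$ holds, then every $I$ with $|I|\leq r$ is Coxeter and $X_I$ is a
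PL sphere.
\end{prop}

\pf We use induction on $|I|$, the case $|I|\leq 2$ being clear. Let
$|I|\geq 3$. By induction $X_I$ is a PL manifold. The $2$-skeleton of its
dual cell decomposition is the Cayley graph of $G_I$ with a disc attached
along each two-colored cycle.

Label the edge from $g$ to $g\tau_i$ by $g\tau_ig^{-1}$. For $t\in G_I$ let
$c_t$ be the $\F$-cochain equal to $1$ on the edges with label $t$. These
edges form the {\em wall} of $t$. Along the cycle with colors $i,j$ through
$g$ the labels are
\[
g(\tau_i\tau_j)^p\tau_ig^{-1},\qquad 0\leq p<2m_{ij},
\]
and each of them occurs twice. Hence $c_t$ is a cocycle. Since
$H^1(X_I;\F)=0$, every closed path crosses every wall an even number of
times. So the set $R(g)$ of walls crossed an odd number of times by a path
from $1$ to $g$ depends only on $g$.

Consider a word $s_1\cdots s_l$ for $g$ in the generators. If the $l$
labels along its path are distinct, then $|R(g)|=l$, and no shorter word
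represents $g$. Thus a word which is not shortest has two equal labels,
\[
s_1\cdots s_{p-1}s_ps_{p-1}\cdots s_1=s_1\cdots s_{q-1}s_qs_{q-1}\cdots s_1,
\qquad p<q .
\]
This equality says that $s_p$ and $s_q$ can both be deleted without
changing $g$. A group generated by involutions with this deletion property
is a Coxeter system \cite[Theorem~1.5.1]{BB}. So $I$ is Coxeter. By
Lemma~\ref{lem:join}(b), $X_I$ is an iterated suspension of a finite
Coxeter complex, hence a PL sphere. \eop

\begin{cor}\label{cor:top}
$(R_r)$ holds if and only if $\dim\Sing(X)<n-r$.
\end{cor}

\pf If $(R_r)$ holds, all points in open faces of codimension at most $r$
are manifold points. If it fails, some face of codimension at most $r$ has
a link of dimension at least $2$ with $H^1\neq 0$. Its interior lies in
$\Sing(X)$. \eop

\subsection{The diagram of a crystallization}

\begin{prop}\label{prop:cut}
Suppose that the $\tau_i$ are distinct, that (\ref{eq:contr}) holds, and
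that every set of three colors is Coxeter. Then each component of the
diagram is a single node or a $2$-connected graph with at least three
nodes.
\end{prop}

\pf Let $a$ and $i$ be adjacent nodes. Delete $i$, let $A$ be the component
containing $a$, and let $B$ consist of the other remaining nodes. The
groups $G_A$ and $G_B$ commute elementwise, and by (\ref{eq:contr}) they
generate $G$. So $G_A$ is normal in $G$, and
$\tau_i\tau_a\tau_i\in G_A$ commutes with $G_B$.

Suppose that $i$ has a neighbor $b\in B$. Use the reflection representation
of the Coxeter group $G_{\{a,i,b\}}$, with simple roots $e_a,e_i,e_b$. The
reflection $\tau_i\tau_a\tau_i$ has root $e_a+\lambda e_i$ with
$\lambda\neq 0$. This root is neither parallel nor orthogonal to $e_b$, so
the reflection does not commute with $\tau_b$. This contradiction shows
that $i$ is not a cut node.

Finally, if $\{a,i\}$ were a component, then $G_A=\langle\tau_a\rangle$
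would be normal. Then $\tau_a$ would be central, contrary to
$m_{ai}\geq 3$. \eop

\begin{lem}\label{lem:cycle}
Suppose that the $\tau_i$ are distinct and that (\ref{eq:contr}) holds. If
a component $Z$ of the diagram is a cycle of length $m\geq 5$ with all
labels $3$, then $G_Z$ and its generators are as in
Example~\ref{ex:basic}(iii). The same holds for $m=4$ if the proper subsets
of $Z$ are Coxeter.
\end{lem}

\pf Number the nodes of $Z$ cyclically by $0,\ldots,m-1$, and put
$H=G_{Z\setminus\{0\}}$. The generators outside $Z$ centralize $H$, so $H$
is normal by (\ref{eq:contr}). Since $m_{01}=3$, the element $\tau_0$ is
conjugate to $\tau_1$ in $G_Z$. Hence $\tau_0\in H$ and $G_Z=H$.

The group $H$ is a nonabelian quotient of $S_m$ with $\tau_i=(i\ i+1)$ for
$1\leq i<m$. Thus $H=S_m$. (For $m=4$ this is the extra hypothesis.) Now
$\tau_0$ is a transposition which commutes with
$\tau_2,\ldots,\tau_{m-2}$ and differs from them. So $\tau_0=(1\,m)$. \eop

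\section{Homology manifolds}\label{sec:man}

\subsection{The exceptional manifold}

Let $\varphi=(1+\sqrt5)/2$. The unit roots of the icosahedral group
$H_3\cong A_5\times\mathbb{Z}_2$ are $\pm e_1,\pm e_2,\pm e_3$ and the
cyclic permutations of $\frac12(\pm\varphi,\pm1,\pm\varphi^{-1})$.

\begin{exam}\label{ex:hyp}{\rm
Let $\tau_0,\ldots,\tau_3\in H_3$ be the reflections with roots
\[
\alpha_0=e_2,\quad \alpha_1=\tfrac12(1,-\varphi^{-1},-\varphi),\quad
\alpha_2=e_1,\quad \alpha_3=\tfrac12(\varphi,1,\varphi^{-1}).
\]
The inner products of these roots give
\begin{equation}\label{eq:3535}
m_{12}=m_{30}=3,\qquad m_{23}=m_{01}=5,\qquad m_{02}=m_{13}=2 .
\end{equation}
Any three of the $\tau_i$ satisfy the Coxeter relations of type $H_3$ and
generate a nonabelian group. This group is therefore isomorphic to $A_5$ or
to $H_3$. It contains an element of determinant $-1$, so it is all of
$H_3$. Thus (\ref{eq:contr}) holds and all triples are Coxeter. The space
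$X$ is a closed orientable $3$-manifold with $120$ tetrahedra. We call it
$M_{120}$.

The matrix $(-\cos(\pi/m_{ij}))$ has positive definite proper principal
submatrices, and its determinant is $\varphi^2/16-\varphi/2<0$. So the
Coxeter group $W$ defined by (\ref{eq:3535}) is the reflection group of a
compact hyperbolic tetrahedron. The kernel $N$ of $W\to H_3$ meets all
vertex stabilizers trivially, and $M_{120}=\mathbb{H}^3/N$. }
\end{exam}

\subsection{Proof of Theorem~\ref{thm:A}}

The case $n=1$ is clear. Examples~\ref{ex:basic} and \ref{ex:hyp} realize
all spaces in the list except the orientable surfaces, which are realized
below. So let $X$ be a homology manifold with a Cayley crystallization and
let $n\geq 2$. By Corollary~\ref{cor:top} and
Proposition~\ref{prop:walls}, every proper subset $I$ of the colors is
Coxeter and $X_I$ is a sphere. If two generators coincide, then $X=S^n$ by
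Lemma~\ref{lem:join}(b). Assume from now on that they are distinct.

\medskip\noindent{\bf Surfaces.} Let $n=2$. By (\ref{eq:contr}) the group
$G$ is dihedral of some order $2m$, and all $m_{ij}$ equal $m$. If $m=2$,
then $X=\RP^2$. If $m\geq3$, all three generators are reflections, so $X$
is orientable. It has $3$ vertices, $3m$ edges and $2m$ triangles. Hence
$m$ is odd and $X$ has genus $(m-1)/2$. Conversely, for odd $m\geq 3$ the
reflections $x\mapsto i-x$ of $\mathbb{Z}_m$, $i=0,1,2$, satisfy
(\ref{eq:contr}). This realizes every positive genus.

\medskip\noindent{\bf Higher dimensions.} Let $n\geq 3$. If the diagram has
no edges, then $G$ is elementary abelian and any $n$ generators form a
basis. So $X=\RP^n$.

Otherwise, by Proposition~\ref{prop:cut}, the diagram contains an induced
cycle. A finite Coxeter group has no cycle in its diagram, so this cycle
contains all $n+1$ nodes. If all its labels are $3$, then $X=T^n$ by
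Lemma~\ref{lem:cycle}. Suppose that some label exceeds $3$. Every path on
$n$ nodes of the cycle is the diagram of a Coxeter group of order $|G|$.

If $n\geq 5$, there is a path on five nodes with this label on an inner
edge. No finite Coxeter group has such a diagram.

If $n=4$, the path with this label in the middle has type $F_4$, of order
$1152$. The next path has the label $4$ at an end. It has type $B_4$, of
order $384$, which is a contradiction.

If $n=3$, the paths have types $A_3$, $B_3$ or $H_3$. These groups have
different orders, so all four paths have the same type. Hence we may assume
that $m_{12}=m_{30}=3$ and $m_{23}=m_{01}=q$, where $q\in\{4,5\}$. In
particular $\tau_0$ is conjugate to $\tau_3$.

For $q=4$ the group $G=G_{\{1,2,3\}}$ consists of the signed permutations
of three coordinates, and $\tau_3$ is a sign change. Its conjugates commute
with one another, contrary to $m_{30}=3$.

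For $q=5$ we may identify $\tau_1,\tau_2,\tau_3$ with the reflections of
Example~\ref{ex:hyp}. Then $\tau_0$ is a reflection which commutes with
$\tau_2$ and differs from it, so its root is $e_2$ or $e_3$. The root $e_3$
would give $m_{30}=5$. Hence the root is $e_2$, and $X=M_{120}$. \eop

\section{Pseudomanifolds}\label{sec:pseudo}

\subsection{Proof of Theorem~\ref{thm:B}}

Take a simple Cayley crystallization of $X$. By Corollary~\ref{cor:top} and
Proposition~\ref{prop:walls}, all sets of at most $7$ colors are Coxeter.
Hence the diagram has no cycle of length at most $7$.

By Proposition~\ref{prop:cut}, every node which is not isolated has degree
at least $2$. Suppose that a node has three neighbors, and choose one
further neighbor of each of them. As there are no short cycles, these seven
nodes are distinct and induce a tree with three arms of length $2$. This is
the shape of $\widetilde E_6$, and it is not the diagram of a finite
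Coxeter group for any choice of labels.

So the components are isolated nodes and cycles $Z_1,\ldots,Z_k$, of
lengths $m_j\geq 8$. All labels are $3$, because each edge is an inner edge
of a path on five nodes. By Lemma~\ref{lem:cycle} we have
$G_{Z_j}=S_{m_j}$, with the generators of Example~\ref{ex:basic}(iii).

Let $b$ be the number of isolated nodes. They generate a central subgroup
$E=\F^b/C$. The groups $G_{Z_j}$ and $E$ commute with one another, and the
$G_{Z_j}$ have trivial centers. Therefore
\[
G=S_{m_1}\times\cdots\times S_{m_k}\times E .
\]
Projecting (\ref{eq:contr}) to $E$ shows that $C$ has full support. Any
seven or fewer isolated nodes form a Coxeter set, so they are independent
in $E$. Thus $C$ has minimum weight at least $8$. Lemma~\ref{lem:join}(a)
now gives (\ref{eq:join}).

Conversely, the product of the corresponding groups from
Example~\ref{ex:basic} has distinct generators, satisfies
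(\ref{eq:contr}), and represents (\ref{eq:join}). \eop

As a consequence, a singular set cannot be small.

\begin{cor}\label{cor:gap}
Let $X$ have a simple Cayley crystallization, and let $n\geq 10$. Then
either $X$ is $T^n$ or $\RP^n$, or
\[
\dim\Sing(X)\geq (n-2)/3 .
\]
The bound is attained whenever $n\equiv 2\pmod 3$.
\end{cor}

\pf Since $n-7\geq(n-2)/3$, we may assume that Theorem~\ref{thm:B} applies.
Let $\delta$ be the least of the numbers $m_j$ and, if $b>0$, the minimum
weight of $C$. If the join has at least two factors, then
$\delta\leq(n+1)/2$. If it has one factor and is not $T^n$ or $\RP^n$, then
$b=n+1$ and $\dim C\geq 2$. The three nonzero words of a two-dimensional
subcode have total weight at most $2b$, so $\delta\leq 2(n+1)/3$.

In both cases some face of codimension $\delta$ has link $T^{\delta-1}$ or
$\RP^{\delta-1}$. Its interior is singular and has dimension
$n-\delta\geq(n-2)/3$.

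For $n=3p-1$, split the coordinates into three blocks of size $p$. Let $C$
consist of $0$ and the three unions of two blocks. Then $S^n/C$ has a
singular set of dimension $p-1$. \eop

\subsection{The limits of the classification}\label{sec:limits}

We first show that multiple edges allow arbitrary groups. Call a generator
{\em essential} if it does not lie in the group generated by the others.

\begin{prop}
A space admits a Cayley crystallization if and only if it is an $a$-fold
suspension, $a\geq0$, of the space represented by a finite group with
distinct generators of order $2$, at most $a$ of which are essential.
\end{prop}

\pf Start with distinct generators and add $a$ repetitions. By
Lemma~\ref{lem:join}(b) this suspends the space $a$ times. Condition
(\ref{eq:contr}) holds afterwards exactly when every essential generator
has been repeated. \eop

The next two examples show that the condition on the singular set is also
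needed.

\begin{exam}{\rm
Let $n\geq 3$ and let $p>n$ be a prime. Any two of the reflections
$x\mapsto i-x$ of $\mathbb{Z}_p$, $0\leq i\leq n$, generate the dihedral
group. So they define a simple Cayley crystallization. Its faces of
codimension $3$ have links of genus $(p-1)/2$. Local homology shows that
infinitely many topological types arise as $p$ varies. By contrast,
Theorem~\ref{thm:B} gives finitely many in each dimension. }
\end{exam}

We use the following theorem of Brown and Humphries \cite{BH} and Janssen
\cite{Jan}, see also \cite[Section~6]{SSVZ}. For a finite graph $D$ let
$U=\F^D$, let $\beta$ be the alternating form on $U$ given by adjacency,
and let $q$ be the quadratic form with polarization $\beta$ and
$q(e_i)=1$. Put $T_v(x)=x+\beta(x,v)v$. {\em If $D$ is connected and
contains $E_6$ as an induced subgraph, then the group generated by the
$T_{e_i}$ is transitive on the vectors $v$ outside the radical of $\beta$
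with $q(v)=1$.}

\begin{prop}
There is a simple Cayley crystallization with $n=28$ and
$\dim\Sing(X)=n-7$ whose diagram is connected and is not a cycle.
\end{prop}

\pf Let $D$ consist of two nodes joined by three internally disjoint paths
with ten edges each. It has $29$ nodes. The radical $R$ of $\beta$ is
spanned by the set of $14$ nodes at even distance from the branch nodes,
and by the sets of $10$ nodes at odd distance on two of the three paths. So
$R$ has full support and minimum weight $10$. These spanning sets are
independent in $D$ and have even size, so $q|_R=0$.

Let $\tau_i$ be the map induced by $T_{e_i}$ on the nondegenerate space
$V=U/R$, and let $G$ be the group they generate. The $\tau_i$ are distinct
involutions, and their diagram is $D$ with all labels $3$.

To verify (\ref{eq:contr}), fix $i$ and choose $r\in R$ with $r_i=1$. The
vector $v=e_i+r$ is supported on $D-i$ and has $q(v)=1$. It pairs
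nontrivially with the neighbors of $i$. The graph $D-i$ is connected and
contains an induced $E_6$. By the quoted theorem, $v$ is the image of some
$e_j$ under the group generated by the $T_{e_l}$, $l\neq i$. Since $T_v$
induces $\tau_i$ on $V$, we get $\tau_i\in\langle\tau_l\mid l\neq i\rangle$.

Now let $|I|\leq 6$. The components of $I$ have types $A$, $D$ or $E_6$.
Let $W_I$ be the Weyl group, with root lattice $Q$ and weight lattice $P$.
We show that the surjection $W_I\to G_I$ is injective. The vectors $e_i$,
$i\in I$, are independent in $V$. Hence $Q/2Q$ embeds in $V$, and pairing
with it maps $V$ onto $P/2P$. If $\lambda\in P$ represents the image of
$x\in V$, then $w\in W_I$ sends $x$ to $x+(w\lambda-\lambda)$, where the
last term is read in $Q/2Q$. This is clear for the generators and follows
for their products.

So an element $w$ of the kernel satisfies $(w-1)P\subset 2Q$. Two roots
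which are congruent modulo $2Q$ are equal or opposite. Hence $w=\pm1$ on
each component. The value $-1$ requires $P=Q$ on that component, which
fails for types $A$, $D$ and $E_6$. Thus $w=1$ and $I$ is Coxeter.

It follows that $(R_6)$ holds. Condition $(R_7)$ fails by
Proposition~\ref{prop:walls}, because $D$ contains $\widetilde E_6$.
Corollary~\ref{cor:top} gives $\dim\Sing(X)=n-7$. \eop

This crystallization is not one of those found in the proof of
Theorem~\ref{thm:B}. So their classification does not extend to
codimension $7$.

\end{document}
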